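\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ty}{\mathrm{type}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\E}{\mathbb{E}}

\title{$(2+\delta)$-Hardness for Coflow Scheduling\\ via Separated Time Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that Coflow Scheduling is NP-hard to approximate within $2+\delta$ for some constant $\delta>0$, assuming the Unique Games Conjecture. This holds in the standard bipartite model, with unit weights and without release dates. The best previous lower bound was $2-\epsilon$, and whether an algorithm can match it has been the main open question about the problem. We also show, without any assumption, that the time-indexed linear program has integrality gap larger than $2$. Both results rest on a bipartite gadget in which deadlines on five widely separated time scales cannot all be met.
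\end{abstract}

\section{Introduction}

A stage of a distributed computation often has to wait until a whole group of data transfers has finished. Such a group is called a coflow. Coflow Scheduling, introduced by Chowdhury, Zhong and Stoica \cite{CZS14}, asks how competing coflows should share a network switch.

An instance consists of input ports, output ports, and coflows $E_1,\dots,E_n$ with weights $\omega_1,\dots,\omega_n>0$. Each $E_j$ is a multiset of edges between input and output ports. A schedule assigns every edge to a time slot $1,2,\dots$ so that each slot contains a matching. The completion time of a coflow is the last slot that holds one of its edges. The goal is to minimize the weighted sum of completion times, and $\OPT$ denotes the minimum.

The first constant-factor approximation is due to Qiu, Stein and Zhong \cite{QSZ15}. The factor was then lowered to $4$ \cite{AKPY17,SG18,Sin18,Fuk22}. Rohwedder and Schnaars \cite{RS25} reached $3.415$ by iterated rounding, and Cherniavskii et al.\ \cite{Che26} recently obtained $58/21<2.77$. The lower bound has remained at $2-\epsilon$. It is inherited from the special case of Concurrent Open Shop Scheduling, where it was proved by Bansal and Khot \cite{BK10} under the Unique Games Conjecture (UGC) and by Sachdeva and Saket \cite{SS13} under $\mathrm{P}\ne\mathrm{NP}$.

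There was good reason to expect that $2$ is the correct answer. This factor is achieved for Concurrent Open Shop Scheduling \cite{Mas10}, when matchings are replaced by the independent sets of a matroid \cite{IMPP19}, and when a slot may hold a fractional matching \cite{Cho19}. For Coflow Scheduling itself, Rohwedder and Schnaars \cite{RS25} achieve $2+\epsilon$ whenever $\OPT$ is large compared with the total weight. A factor of $2$ or $2+\epsilon$ for all instances has been claimed several times, by arguments that turned out to be flawed; see \cite{IP17,AKPY17}. We show that under the UGC no such algorithm exists, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Our Contribution}

\begin{theorem}\label{thm:main}
There is a constant $\delta>0$ such that, assuming the UGC, it is NP-hard to approximate Coflow Scheduling within $2+\delta$. This holds even with unit weights and without release dates.
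\end{theorem}

A proof of the UGC has recently been announced \cite{Ope26}. We do not use it, but with it the assumption can be dropped from our statements.

The asymptotic result of \cite{RS25} gives a $(2+\epsilon)$-approximation once every coflow has maximum degree $\Delta(E_j)\ge D$, where $D$ depends on $\epsilon$. The next theorem shows that no fixed $D$ allows $\epsilon=0$. An additive loss proportional to the total weight always remains.

\begin{theorem}\label{thm:large}
For every $D\in\mathbb{N}$ there is a $\delta>0$ such that, assuming the UGC, it is NP-hard to find a schedule of cost at most
\[
(2+\delta)\cdot\OPT+10^{-7}\sum_{j\in[n]}\omega_j ,
\]
even if all weights are $1$ and $\Delta(E_j)\ge D$ for all $j$.
\end{theorem}

The algorithms of \cite{Fuk22,RS25,Che26} all start from the same time-indexed linear program, which we recall in Section~\ref{sec:prelim}. For this program our lower bound needs no complexity assumption.

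\begin{theorem}\label{thm:gap}
The integrality gap of the time-indexed LP is larger than $2$. This remains true if its edge variables are required to lie in the convex hull of the schedules.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{lll}\toprule
Lower bound on & Previously known & This work\\\midrule
Approximation ratio & $2-\epsilon$ \cite{BK10,SS13} & $2+\delta$ (UGC)\\
Integrality gap & $2$ (parallel edges) & larger than $2$\\\bottomrule
\end{tabular}
\caption{Lower bounds for Coflow Scheduling.}
\end{table}

Our $\delta$ is explicit but extremely small, and we have not tried to optimize it. The theorems decide whether the factor $2$ can be attained. They do not determine the optimal factor, which lies between $2+\delta$ and $58/21$.

To see the idea, consider a port with $d$ edges of one coflow. In a random order, each edge has mean completion time $(d+1)/2$, while the coflow needs $d$ slots. This gives the familiar ratio just below $2$. Now suppose that, with some probability $q<1$, a foreign edge takes a random one of the first $d$ slots at this port. The mean rises to $(d+1+q)/2$. To exceed the ratio $2$, it is therefore enough to force the coflow to need $d+2$ slots.

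Counting edges at the port forces only $d+1$ slots. By K\H{o}nig's edge coloring theorem, nothing more can be forced when all edges have the same deadline. Several different deadlines can be fractionally but not integrally feasible, and are NP-hard to test \cite{EIS76,RS25}. These examples do not help directly, since a $2$-approximation may double their deadlines. We need an obstruction in which every edge has mean completion time only about half its deadline.

Our main technical contribution is such an obstruction for any five widely separated values of $d$. At least one of the five coflows needs $d+2$ slots. Yet there is a random schedule in which each edge is delayed hardly more than in the example above. We then take many scales and include one gadget for every five of them, so that all but four scales need $d+2$ slots. Finally, we turn this finite example into a hardness result by the method of Kumar, Manokaran, Tulsiani and Vishnoi \cite{KMTV11}.

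\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the results we use from the literature. Section~\ref{sec:frame} describes the framework and derives Theorems~\ref{thm:main}--\ref{thm:gap} from two statements. The first, the existence of the gadget, is proved in Section~\ref{sec:gadget}. The second, a reduction from Unique Games, is proved in Section~\ref{sec:red}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $x_+=\max\{x,0\}$. The maximum degree of an edge multiset $F$ is $\Delta(F)$. The slot of edge $e$ in a schedule $\sigma$ is $\sigma(e)$. A \emph{bundle} is the set of all edges between two given ports.

Let $E$ be the disjoint union of the coflows and let $T=2\Delta(E)$. The time-indexed LP \cite{Fuk22,RS25} has variables $c_j$ for $j\in[n]$ and $x_{t,e}\ge0$ for $t\in[T]$, $e\in E$. It minimizes $\sum_j\omega_jc_j$ subject to
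\[
\sum_{t}x_{t,e}=1,\qquad \sum_t t\,x_{t,e}\le c_j\quad (j\in[n],\ e\in E_j),\qquad
\sum_{e\ni v}x_{t,e}\le1\quad(t\in[T],\ v\text{ a port}).
\]

A Unique Games instance is a biregular bipartite graph on $A\cup B$ with a permutation $\pi_{\alpha\beta}$ of $[R]$ on every edge $\alpha\beta$, where $\alpha\in A$ and $\beta\in B$. A labeling $\ell:A\cup B\to[R]$ satisfies this edge if $\ell(\alpha)=\pi_{\alpha\beta}(\ell(\beta))$. If there are parallel edges, neighbors are counted with multiplicity. We use the following standard form of Khot's conjecture \cite{Kho02}. It is equivalent to the original by a result of Khot and Regev \cite{KR08}; see also \cite{Sve13}.

\begin{conjecture}[UGC]\label{conj}
For all $\zeta,\gamma>0$ there is an $R$ such that it is NP-hard to distinguish the following two cases.
\begin{itemize}
\item Yes: there are a set $B'\subseteq B$ with $|B'|\ge(1-\zeta)|B|$ and a labeling that satisfies all edges incident to $B'$.
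\item No: every labeling satisfies at most a $\gamma$ fraction of the edges.
\end{itemize}
\end{conjecture}

Let $\Omega$ be a finite probability space. Every $F:\Omega^R\to\mathbb{R}$ has an orthogonal Efron--Stein decomposition $F=\sum_{S\subseteq[R]}F_S$. Here $F_S$ depends only on the coordinates in $S$ and has mean zero in each of them. The influence of coordinate $k$ is $\Inf_k(F)=\sum_{S\ni k}\|F_S\|_2^2$. It is convex in $F$, and it is at most $1$ if $F$ takes values in $[0,1]$. We need the following special case of a theorem of Mossel.

\begin{theorem}[{\cite[Theorem 1.14]{Mos10}}]\label{thm:mossel}
Let $\nu$ be a distribution on $\Omega^s$, where $\Omega$ is finite and $s\ge2$. Suppose that for every partition of $[s]$ into two nonempty parts, the maximal correlation between the two subvectors is less than $1$. Then for every $\eta>0$ there is a $\tau>0$ such that the following holds for all $R$. Draw $(x^1,\dots,x^s)$ from $\nu^{\otimes R}$, and let $F_1,\dots,F_s:\Omega^R\to[0,1]$. If each $F_j$, under the law of $x^j$, has mean at least $\eta$ and all influences at most $\tau$, then $\E\prod_jF_j(x^j)>0$.
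\end{theorem}

On a finite space, the maximal correlation equals $1$ only if some nonconstant function of one subvector agrees almost surely with a function of the other.

\section{Hardness Framework}\label{sec:frame}

\subsection{Gadgets and Deadlines}

Fix a number $N$ of types and distributions $\mu_1,\dots,\mu_N$ on the positive integers. Let $M$ be the sum of their means. A \emph{gadget} is a bipartite multigraph with at least two edges, in which every edge $e$ has a type $\ty(e)\in[N]$.

A gadget is \emph{compatible} if it has a random schedule $\sigma$ in which every $\sigma(e)$ is stochastically dominated by $\mu_{\ty(e)}$. A deadline vector $\varphi\in\mathbb{N}^N$ is \emph{feasible} for a gadget if it has a schedule with $\sigma(e)\le\varphi_{\ty(e)}$ for all $e$. For a finite family $\mathcal{G}$ of gadgets, let
\[
\val(\mathcal{G})=\min\Big\{\sum_{i\in[N]}\varphi_i:\ \varphi\text{ is feasible for every gadget in }\mathcal{G}\Big\}.
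\]
A gap between $M$ and $\val(\mathcal{G})$ gives a hardness result, as we prove in Section~\ref{sec:red}.

\begin{lemma}\label{lem:red}
Let $\mu_1,\dots,\mu_N$ have rational probabilities and be supported on $\{D,\dots,H\}$, where $1\le D\le H$. Let $\mathcal{G}$ be a finite family of compatible gadgets and let $\epsilon>0$. Assuming the UGC, it is NP-hard to distinguish
\[
\OPT\le(M+\epsilon)\,\frac nN\qquad\text{from}\qquad\OPT\ge(\val(\mathcal{G})-\epsilon)\,\frac nN
\]
for instances with $n$ coflows of weight $1$ and $\Delta(E_j)\ge D$ for all $j$.
\end{lemma}

Our task is thus to find a family with $\val(\mathcal{G})>2M$.

\subsection{Separated Time Scales}

We fix the constants
\[
N=10^8,\qquad K=10^6,\qquad \rho=9\cdot10^{-7},\qquad m=5\cdot10^{-6},\qquad p=10^{-4}.
\]
Let $d_0$ be any positive multiple of $K(K-1)$. It is divisible by $3$ and by $4$. For $i\in[N]$ set
\[
d_i=d_{i-1}^{\,7},\qquad L_i=d_{i-1}^{\,3}.
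\]
The distribution $\mu_i$ will be a slightly delayed uniform distribution on $[d_i]$. The delay is described by
\[
f(x)=\max\big\{(1-\rho)x,\ \ (1-p)x+m,\ \ 2p\big\},\qquad x\in[0,1].
\]
This function is nondecreasing, $1$-Lipschitz, and takes values in $[0,1]$. For integers $t\ge0$ define
\[
\psi_i(t)=\begin{cases}
1 & t<L_i,\\
\big(d_i-t+f(t/d_i)\big)/d_i & L_i\le t\le d_i-1,\\
\psi_i(d_i-1) & t\in\{d_i,d_i+1\},\\
0 & t\ge d_i+2.
\end{cases}
\]
Then $\psi_i$ is nonincreasing and rational. Let $\mu_i$ be the distribution that gives probability $\psi_i(t)$ to the values larger than $t$. It is supported on $\{L_i,\dots,d_i+2\}$.

\begin{lemma}\label{lem:mean}
Twice the mean of $\mu_i$ is at most $d_i+2-5\cdot10^{-7}$.
\end{lemma}
\begin{proof}
Write $d=d_i$ and $L=L_i$. We have $\psi_i(d-1)\le2/d$, and $f$ is nondecreasing. Hence the mean is
\[
\sum_{t\ge0}\psi_i(t)\ \le\ \sum_{t=0}^{d-1}\frac{d-t+f(t/d)}{d}+\sum_{t=0}^{L-1}\frac td+\frac4d\ \le\ \frac{d+1}{2}+\int_0^1f+\frac{L^2+8}{2d}.
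\]
Since $f(x)\le(1-\rho)x+(m-(p-\rho)x)_++(2p-(1-\rho)x)_+$, we get
\[
2\int_0^1f\ \le\ 1-\rho+\frac{m^2}{p-\rho}+\frac{4p^2}{1-\rho}\ \le\ 1-(9-2.53-0.41)\cdot10^{-7}\ <\ 1-6\cdot10^{-7}.
\]
Finally, $(L^2+8)/d\le2/d_0<10^{-7}$.
\end{proof}

The following theorem is the core of the paper. It is proved in Section~\ref{sec:gadget}.

\begin{theorem}\label{thm:gadget}
For all types $i_1<\dots<i_5$ there is a gadget that uses only these types and has the following properties.
\begin{itemize}
\item[a)] It has no schedule with $\sigma(e)\le d_{\ty(e)}+1$ for all edges $e$.
\item[b)] It is compatible.
\end{itemize}
\end{theorem}

\subsection{Combining the Gadgets}

One gadget delays just one of its five types, which is too little. Using all choices of five types delays almost every type.

Let $\mathcal{G}$ contain the gadget of Theorem~\ref{thm:gadget} for every set of five types. For each $i$, let it also contain a single bundle of $d_i$ edges of type $i$. A uniformly random order shows that this bundle is compatible.

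\begin{lemma}\label{lem:combine}
$\val(\mathcal{G})\ge2M+42$.
\end{lemma}
\begin{proof}
Let $\varphi$ be feasible for all gadgets in $\mathcal{G}$. The single bundles give $\varphi_i\ge d_i$ for all $i$. By Theorem~\ref{thm:gadget}\,a), at most four types have $\varphi_i\le d_i+1$. With Lemma~\ref{lem:mean} we obtain
\[
\sum_i\varphi_i\ \ge\ \sum_i(d_i+2)-8\ \ge\ 2M+5\cdot10^{-7}N-8\ =\ 2M+42.\qedhere
\]
\end{proof}

\subsection{Main Theorems}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:large}]
Choose $d_0\ge D$ and set $\delta=1/(M+1)$. Apply Lemma~\ref{lem:red} to $\mathcal{G}$ with $H=d_N+2$ and $\epsilon=1$. In the first case of the lemma,
\[
(2+\delta)\OPT+10^{-7}n\ \le\ (2M+3+10)\,n/N.
\]
In the second case, every schedule costs at least $(2M+41)\,n/N$ by Lemma~\ref{lem:combine}. A schedule as in Theorem~\ref{thm:large} would therefore distinguish the two cases. Theorem~\ref{thm:main} follows by taking $D=1$.
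\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take the disjoint union of the gadgets in $\mathcal{G}$. Let coflow $i\in[N]$ have weight $1$ and consist of all edges of type $i$. Then $\OPT=\val(\mathcal{G})$. Run the random schedules of all gadgets side by side. They end by slot $d_N+2\le T$. Set $x_{t,e}=\Pr[\sigma(e)=t]$, and let $c_i$ be the mean of $\mu_i$. This is a feasible LP solution of value $M<\OPT/2$, and $x$ is a convex combination of schedules.
\end{proof}

\section{A Gadget on Five Time Scales}\label{sec:gadget}

We now prove Theorem~\ref{thm:gadget}. Fix $i_1<\dots<i_5$ and write $D_r=d_{i_r}$. An edge of type $i_r$ is said to have \emph{level} $r$. Each $D_{r+1}$ is a multiple of $D_r^7$.

\subsection{Construction}

\subsubsection*{Idea}
A port with $D_r$ edges that are all due by slot $D_r+1$ has one spare slot. We build a small cell in which one early foreign edge uses up the spare slots of two ports $a$ and $b$ at once. Another edge of the cell needs one of these two spare slots, so some deadline is missed.

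This works only if three further ports of the cell have lost their spare slots. We arrange this by taking many cells and adding ports of very large degree, called selectors, which must be busy almost all the time. They take these three spare slots in nearly all cells, and they supply the early foreign edge in a small fraction of the cells. Some cell is then always affected, but in a random schedule each fixed cell rarely is.

\subsubsection*{Cells}
A \emph{cell} has input ports $a,b,y,z$, output ports $g,u$, and the following bundles. Every \emph{leaf} is a new port that belongs to only one bundle.

\begin{center}
\begin{tabular}{lcc}\toprule
Bundles & Level & Edges per bundle\\\midrule
$z$ to a leaf & 1 & $D_1$\\
$b$ to a leaf & 2 & $D_2$\\
$y$ to a leaf & 2 & $1$\\
$a$ to a leaf & 3 & $2D_3/3$\\
$ga$, $gb$, $gz$ & 3 & $D_3/3$\\
$ua$, $ub$, $uy$ & 4 & $D_4/3$\\\bottomrule
\end{tabular}
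\end{center}

\subsubsection*{Selectors}
Set $r(a)=r(z)=1$, $r(g)=3$ and $r(u)=4$. Define the integers
\[
P_a=\frac{KD_1}{4}-1,\qquad P_v=\frac{KD_{r(v)}}{K-1}-1\quad\text{for }v\in\{z,g,u\}.
\]
Each $P_v+1$ divides $KD_4$, and hence $D_5$. Let $q_v=D_{r(v)}/P_v$. Then $1/q_a=K/4-1/D_1$, and $1/q_v=K/(K-1)-1/D_{r(v)}$ for the other three ports. Since $D_1\ge K^2$, it follows that
\begin{equation}\label{eq:q}
\frac4K\le q_a\le m,\qquad 1-\frac1K\le q_v\le1-\rho\quad\text{for }v\in\{z,g,u\}.
\end{equation}

The gadget contains $P_aP_zP_gP_u$ disjoint cells. Separately for each $v\in\{a,z,g,u\}$, partition the cells arbitrarily into groups of size $P_v$. For each group add two ports.
\begin{itemize}
\item A \emph{buffer}, on the same side as $v$. It has $D_{r(v)}$ edges of level $r(v)$ to a leaf.
\item A \emph{$v$-selector}, on the opposite side. It has one bundle to the buffer and one to the port $v$ of each cell in the group. Each of these bundles has $D_5/(P_v+1)$ edges of level~$5$.
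\end{itemize}
The resulting multigraph is bipartite.

\subsection{The Deadlines Cannot Be Met}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}\,a)]
Suppose that some schedule puts every edge of level $r$ into $[D_r+1]$, for all $r$. If a port has exactly $D_r$ edges of level $r$, they fill all slots of $[D_r+1]$ but one. We call this the \emph{spare slot} of the port. Any other edge at the port that is scheduled in $[D_r+1]$ must use it. This applies to $z$ at level $1$, to $b$ at level $2$, to $a$ and $g$ at level $3$, and to $u$ at level $4$. It also applies to the selectors at level $5$, and to the buffer of a $v$-selector at level $r(v)$.

Consider a $v$-selector and the slots $[D_{r(v)}+1]$. The selector is idle in at most one of them. It is matched to each neighbor in at most one of them, because this takes the neighbor's spare slot. Leaving out the buffer, it is matched in these slots to at least $D_{r(v)}-1$ different cells, and to at most one cell per slot.

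We claim that some cell has all four of the following properties.
\begin{enumerate}
\item[(1)] Port $a$ is matched to its selector in a slot of $[D_1+1]$.
\item[(2)] Port $z$ is matched to its selector in a slot of $[D_1+1]$.
\item[(3)] Port $g$ is matched to its selector in a slot of $[D_3+1]\setminus[D_1+1]$.
\item[(4)] Port $u$ is matched to its selector in a slot of $[D_4+1]\setminus[D_2+1]$.
\end{enumerate}
In each group of the corresponding partition, the number of cells with the respective property is at least
\[
D_1-1,\qquad D_1-1,\qquad D_3-D_1-2,\qquad D_4-D_2-2.
\]
Each of these numbers is at least $D_{r(v)}(1-1/D_1)$. So the property for $v$ holds in at least a $q_v-1/D_1$ fraction of all cells. By \eqref{eq:q}, the fraction with all four properties is at least $4/K-3/K-4/D_1>0$. This proves the claim.

Fix such a cell, and let $t$ be the slot in (1). By (3), $t$ is not the spare slot of $g$, so in slot $t$ the port $g$ is matched to $a$, $b$ or $z$. Port $a$ is taken by its selector. By (2), the leaf edges and the selector edge of $z$ fill all of $[D_1+1]$. Hence slot $t$ contains an edge $gb$. The spare slot of $a$ thus holds a selector edge, and the spare slot of $b$ holds an edge $gb$.

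Now let $t'\le D_2+1$ be the slot of the leaf edge of $y$. By (4), $t'$ is not the spare slot of $u$. As $y$ is taken, slot $t'$ contains an edge $ua$ or $ub$. This edge must lie in the spare slot of $a$ or of $b$, respectively. Both are occupied by other edges, a contradiction.
\end{proof}

\subsection{A Random Schedule}

To \emph{serve} a bundle in a slot means to schedule one of its remaining edges, chosen uniformly at random. We specify when each bundle is served. All random choices below are independent. Put $h_r=D_r+2$.

We call the ports $g$, the ports $u$ and the selectors \emph{hubs}, of levels $3$, $4$ and $5$ respectively. A hub of level $r$ \emph{owns} its bundles of level $r$. There are $k$ of them, each with $D_r/k$ edges, where $k=3$ or $k=P_v+1$. The slots $1,\dots,h_{r-1}$ form the \emph{opening} of the hub. Since $k\le KD_{r-1}$, we have
\begin{equation}\label{eq:open}
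k\,h_{r-1}+1\ \le\ D_{r-1}^3\ \le\ L_{i_r}\ \le\ D_r .
\end{equation}

\subsubsection*{Rules}
\begin{enumerate}
\item \emph{Opening of a $v$-selector.} It picks a uniformly random injection from $[D_{r(v)}]$ to the cells of its group. In slot $t\le D_{r(v)}$ it serves the bundle to the port $v$ of the chosen cell. We say that this port is \emph{hit} in slot $t$. For the rest of its opening it serves the bundle to its buffer.
\item \emph{Opening of $g$.} In a slot $t\le h_1$ it serves $gb$ if $a$ is hit in slot $t$, and $ga$ otherwise. In the slots $h_1<t\le h_2$ it serves $gz$.
\item \emph{Opening of $u$.} Let $t_0$ be the maximum of $h_1+1$ and a uniformly random element of $[D_2]$. The leaf edge of $y$ is scheduled in slot $t_0$. In this slot, $u$ serves $ua$ with probability $p$ and $ub$ otherwise. In all other slots of its opening it serves $uy$.
\item \emph{Catching up.} After its opening, a hub of level $r$ first brings each of its own bundles to exactly $h_{r-1}$ served edges. This is possible by \eqref{eq:open}. It then serves them in a fixed cyclic order, starting at a uniformly random bundle, until they are empty.
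\item \emph{Hits take priority.} As an exception to rules 2--4, a port $g$ or $u$ serves none of its own bundles in a slot in which it is hit. In the opening this service is omitted. Afterwards, the sequence of rule 4 pauses for one slot.
\item \emph{Leaves.} Each port $a$, $b$, $z$ and each buffer serves its leaf bundle whenever no hub uses the port, until that bundle is empty.
\end{enumerate}

Each port $v\in\{a,z,g,u\}$ is hit at most once, and
\begin{equation}\label{eq:hit}
\Pr[v\text{ is hit in one of the slots }1,\dots,t]=q_v\,t/D_{r(v)}\qquad\text{for }t\le D_{r(v)}.
\end{equation}

\begin{lemma}\label{lem:valid}
The rules define a schedule, and every edge of level $r$ is scheduled by slot $D_r+2$.
\end{lemma}
\begin{proof}
A hub serves one of its own bundles in every slot until it is done, except for at most one hit. So a hub of level $r$ is done by slot $D_r+1$.

We check that no port is used twice in a slot. Each port is adjacent to at most one selector. A selector uses cell ports only for hits and after slot $h_4$, when $g$ and $u$ are done. Hits on $g$ and $u$ cause no conflict by rule 5. Hits on $a$ and $z$ occur by slot $D_1$. In these slots $u$ serves only $uy$, and $g$ uses neither $z$ nor a port $a$ that is being hit.

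Next consider $g$ and $u$. Up to slot $h_3$, the port $u$ uses $a$ or $b$ only in slot $t_0$. As $h_1<t_0\le h_2$, the port $g$ can only serve $gz$ in that slot. After slot $h_3$, the port $g$ is done. Finally, $u$ does not use $y$ in slot $t_0$, and rule 6 creates no conflicts.

It remains to bound the leaf bundles. We have $t_0\le D_2$, and a buffer is undisturbed until its leaf bundle is empty. Hubs use $z$ at most once up to slot $h_1$, and $b$ at most twice up to slot $h_2$. They use $a$ at most $D_3/3+2$ times up to slot $h_3$. So each leaf bundle of level $r$ is empty by slot $h_r$.
\end{proof}

\subsubsection*{Delay Bound}

\begin{proof}[Proof of Theorem~\ref{thm:gadget}\,b)]
Let $e$ be an edge of level $r$, and write $D=D_r$ and $L=L_{i_r}$. We must show that $\Pr[\sigma(e)>t]\le\psi_{i_r}(t)$ for all $t$. This is trivial for $t<L$, and it follows from Lemma~\ref{lem:valid} for $t\ge D+2$. The cases $t\in\{D,D+1\}$ follow from the case $t=D-1$. So let $L\le t\le D-1$.

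By symmetry within a bundle, $\Pr[\sigma(e)>t]$ is the expected fraction of the bundle of $e$ that remains after slot $t$. Write this fraction as $(D-t+\xi)/D$, and call $\xi$ the \emph{lag}. We show that $\xi\le f(t/D)$ for each kind of bundle.

\medskip\noindent\emph{Bundles owned by a hub.}
Let $X\in\{0,1\}$ indicate that the hub has been hit by slot $t$. The hub has served $t-X$ edges, which is at least $kh_{r-1}$ by \eqref{eq:open}. It has therefore completed the first part of rule 4. So each of its bundles has been served at least $\lfloor(t-X)/k\rfloor$ times. Because the cycle starts at a random bundle, the expected number of times, given $X$, is exactly $(t-X)/k$. The lag is thus $\E X$. It is $0$ for a selector. For $g$ and $u$ it is at most $(1-\rho)t/D$, by \eqref{eq:q} and \eqref{eq:hit}.

\medskip\noindent\emph{Leaf bundles of the buffers, of $y$ and of $z$.}
For a buffer the lag is $0$. For $y$ it is also $0$, since $t\ge D_1^3>h_1$ gives $\Pr[t_0>t]=(D-t)/D$. For $z$ it is the probability of a hit by slot $t$, which is at most $(1-\rho)t/D$.

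\medskip\noindent\emph{Leaf bundle of $b$.}
The lag is the expected number of slots up to $t$ in which a hub uses $b$. Port $g$ does so at most once, and only if $a$ is hit. Port $u$ does so only in slot $t_0$, and only if it chooses $ub$. Hence the lag is at most $m+(1-p)t/D$.

\medskip\noindent\emph{Leaf bundle of $a$.}
Among the first $t$ slots, let $G$ count those in which $g$ uses $a$, and let $I$ count those in which another hub does. Then $\E I\le m+p$. By the first case, $G\ge\lfloor(t-1)/3\rfloor$ and $\E G\le t/3$. The number of slots left for the leaf bundle is
\[
t-G-I\ \le\ t-\lfloor(t-1)/3\rfloor\ \le\ 2D/3,
\]
where we used $t\le D-1$ and $3\mid D$. So all of these slots are used, and $2D/3-t+G+I$ leaf edges remain. In expectation this is at most $\frac23(D-t)+m+p$. Dividing by $2D/3$ shows that the lag is at most $\frac32(m+p)\le2p$.

\medskip
In each case the lag is bounded by one of the three terms in the definition of $f(t/D)$.
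\end{proof}

\section{Reduction from Unique Games}\label{sec:red}

It remains to prove Lemma~\ref{lem:red}. Feasibility for a gadget is a constraint of bounded size that is preserved when deadlines increase. We can therefore follow the reduction of Kumar et al.\ \cite{KMTV11} for strict monotone constraint problems, which builds on \cite{KR08}. The one-sided noise below is also taken from their work. We give the full argument for our setting.

Write $V=\val(\mathcal{G})$. By compatibility the vector $(H,\dots,H)$ is feasible, so $V\le NH$. Fix a rational $\eta\in(0,1)$ with $3\eta NH\le\epsilon$.

\subsubsection*{Alphabet and Noise}
Choose a finite set $\Omega=\Omega_0\sqcup\Omega_*$ with $|\Omega_0|=(1-\eta)^2|\Omega|$, such that all probabilities of all $\mu_i$ are multiples of $1/|\Omega_0|$. For each type $i$, choose a map $\theta_i:\Omega\to\{D,\dots,H\}$ that equals $H$ on $\Omega_*$ and sends the uniform distribution on $\Omega_0$ to $\mu_i$.

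To apply \emph{noise} to a letter means to replace it, with probability $\eta$, by a uniformly random letter of $\Omega_*$. Start from a uniform letter of $\Omega_0$, and let $\lambda$ be its law after one application of noise. After two applications it is uniform on $\Omega$. For $\chi:\Omega^R\to\mathbb{R}$ let $(\mathcal{T}\chi)(x)=\E\chi(\tilde x)$, where $\tilde x$ arises from $x$ by independent noise in every coordinate.

\begin{lemma}\label{lem:noise}
If $\chi:\Omega^R\to[0,1]$, then $\sum_k\Inf_k(\mathcal{T}\chi)\le1/\eta$, with influences taken under $\lambda^{\otimes R}$.
\end{lemma}
\begin{proof}
View $\mathcal{T}$ as an operator from $L^2$ of the uniform measure to $L^2(\lambda^{\otimes R})$. First let $R=1$. Then $\mathcal{T}$ fixes constants and preserves means. Moreover, $\mathcal{T}\chi$ differs from $(1-\eta)\chi$ by a constant, and the uniform measure is pointwise at least $(1-\eta)\lambda$. For $\chi$ of mean zero this gives
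\[
\|\mathcal{T}\chi\|_2^2=(1-\eta)^2\,\mathrm{Var}_\lambda(\chi)\le(1-\eta)^2\,\E_\lambda[\chi^2]\le(1-\eta)\|\chi\|_2^2.
\]
For general $R$, the operator is a tensor power. So $(\mathcal{T}\chi)_S=\mathcal{T}(\chi_S)$, and this function has squared norm at most $(1-\eta)^{|S|}\|\chi_S\|_2^2$. The sum of the influences is therefore at most $\sum_S|S|(1-\eta)^{|S|}\|\chi_S\|_2^2\le1/\eta$.
\end{proof}

For each gadget $\Gamma\in\mathcal{G}$ we define a distribution $\nu_\Gamma$ on vectors $(x_e)_{e\in\Gamma}$ of letters. First draw its random schedule $\sigma$. By stochastic domination, we can then draw letters $x_e$, each uniform on $\Omega_0$, with $\sigma(e)\le\theta_{\ty(e)}(x_e)$. Finally, apply independent noise to every letter. Each marginal of $\nu_\Gamma$ is $\lambda$, and its support has two properties.
\begin{itemize}
\item[(i)] For every $(x_e)$ in the support, $\Gamma$ has a schedule with $\sigma(e)\le\theta_{\ty(e)}(x_e)$ for all $e$.
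\item[(ii)] The support is closed under replacing any letters by letters of $\Omega_*$.
\end{itemize}
Split the edges into two nonempty parts, and suppose that a function of the first part agrees on the support with a function of the second. By (ii) we may set the whole first part to a fixed letter of $\Omega_*$, so both functions are constant. Thus Theorem~\ref{thm:mossel} applies to $\nu_\Gamma$. Let $\tau>0$ be a value that works for $\eta$ and all $\Gamma\in\mathcal{G}$. We reduce from Conjecture~\ref{conj} with $\zeta=\eta$ and $\gamma<\eta^2\tau^2/(4NV)$.

\subsubsection*{The Instance}
There is a coflow $(i,\beta,x)$ of weight $1$ for all $i\in[N]$, $\beta\in B$ and $x\in\Omega^R$. Each coflow receives a private bundle of $D$ edges between two new ports.

For a permutation $\pi$ of $[R]$, define $x\circ\pi$ by $(x\circ\pi)_k=x_{\pi(k)}$. Call a family $(x^e)_{e\in\Gamma}$ of strings in $\Omega^R$ \emph{admissible} if $(x^e_k)_{e\in\Gamma}$ lies in the support of $\nu_\Gamma$ for every $k\in[R]$. Consider every choice of a vertex $\alpha\in A$, a gadget $\Gamma\in\mathcal{G}$, neighbors $(\beta_e)_{e\in\Gamma}$ of $\alpha$, and an admissible family $(x^e)_{e\in\Gamma}$. For each choice, add a copy of $\Gamma$ on new ports, and put its edge $e$ into the coflow
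\[
\big(\ty(e),\ \beta_e,\ x^e\circ\pi_{\alpha\beta_e}\big).
\]
The instance is bipartite. It can be built in polynomial time, because $\mathcal{G}$, $\Omega$ and $R$ are fixed.

\subsubsection*{Completeness}
Let $\ell$ and $B'$ be as in the Yes case. Give coflow $(i,\beta,x)$ the deadline $\theta_i(x_{\ell(\beta)})$ if $\beta\in B'$, and $H$ otherwise. All deadlines are at least $D$, so the private bundles can meet them.

Consider a gadget copy created for $\alpha$. If $\beta_e\in B'$, then $(x^e\circ\pi_{\alpha\beta_e})_{\ell(\beta_e)}=x^e_{\ell(\alpha)}$. So every edge $e$ of the copy has deadline at least $\theta_{\ty(e)}(x^e_{\ell(\alpha)})$. By (i), applied to coordinate $\ell(\alpha)$, the copy can meet its deadlines. Different copies share no ports.

A uniform letter lies in $\Omega_*$ with probability at most $2\eta$, and $|B\setminus B'|\le\eta|B|$. The average deadline of type $i$ thus exceeds the mean of $\mu_i$ by at most $3\eta H$. Hence $\OPT\le(M+\epsilon)\,n/N$.

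\subsubsection*{Soundness}
Assume the No case and fix any schedule. Let $\chi_\beta^{i,t}(x)\in\{0,1\}$ indicate that coflow $(i,\beta,x)$ is complete by slot $t$. Define
\[
F_\beta^{i,t}=\mathcal{T}\chi_\beta^{i,t},\qquad
F_\alpha^{i,t}(x)=\E_{\beta\sim\alpha}\,F_\beta^{i,t}(x\circ\pi_{\alpha\beta}),
\]
where $\beta\sim\alpha$ is a uniformly random neighbor of $\alpha$. Let $C_\alpha^i$ be the completion time of $(i,\beta,x)$ for $\beta\sim\alpha$ and a uniformly random $x$. The mean of $F_\alpha^{i,t}$ under $\lambda^{\otimes R}$ equals $\Pr[C^i_\alpha\le t]$. Let $\varphi^\alpha_i$ be the least $t$ for which this probability is at least $\eta$. Then
\begin{equation}\label{eq:local}
\E\,C_\alpha^i\ \ge\ (1-\eta)\,\varphi^\alpha_i .
\end{equation}
Call $\alpha$ \emph{cheap} if $\sum_i\varphi^\alpha_i<V$. We show that less than an $\eta$ fraction of $A$ is cheap.

Let $\alpha$ be cheap. Then $\varphi^\alpha$ is not feasible for some gadget $\Gamma\in\mathcal{G}$. For $e\in\Gamma$, let $F_e$ be the function $F_\alpha^{i,t}$ with $i=\ty(e)$ and $t=\varphi^\alpha_i$. Draw $(x^e)_{e\in\Gamma}$ from $\nu_\Gamma^{\otimes R}$, apply independent noise to all letters, and draw independent neighbors $\beta_e\sim\alpha$. By (ii) the noisy family is admissible, so these choices specify a copy of $\Gamma$ in the instance. The probability that the coflow of every edge $e$ of this copy is complete by slot $\varphi^\alpha_{\ty(e)}$ is $\E\prod_eF_e(x^e)$. This probability is zero, since $\varphi^\alpha$ is not feasible for $\Gamma$.

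Each $F_e$ has mean at least $\eta$. By Theorem~\ref{thm:mossel}, there are $i\in[N]$, $t\in[V]$ and $k\in[R]$ with $\Inf_k(F_\alpha^{i,t})>\tau$. Set $\ell(\alpha)=k$. By convexity,
\[
\E_{\beta\sim\alpha}\,\Inf_{\pi_{\alpha\beta}^{-1}(k)}\big(F_\beta^{i,t}\big)\ >\ \tau .
\]
So for at least a $\tau/2$ fraction of the neighbors $\beta$, the label $\pi_{\alpha\beta}^{-1}(k)$ belongs to the list
\[
\Lambda(\beta)=\big\{k'\in[R]:\ \Inf_{k'}(F_\beta^{i',t'})\ge\tau/2\text{ for some }i'\in[N],\ t'\in[V]\big\}.
\]
By Lemma~\ref{lem:noise}, $|\Lambda(\beta)|\le2NV/(\eta\tau)$. Give each $\beta$ with a nonempty list a uniformly random label from it, and label all remaining vertices arbitrarily. If an $\eta$ fraction of $A$ were cheap, the expected fraction of satisfied edges would be at least
\[
\eta\cdot\frac\tau2\cdot\frac{\eta\tau}{2NV}\ >\ \gamma,
\]
which is impossible in the No case.

By biregularity, a random neighbor of a uniformly random $\alpha\in A$ is uniform in $B$. Using \eqref{eq:local} for the vertices that are not cheap, the cost of the schedule is
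\[
\frac nN\,\E_\alpha\sum_{i\in[N]}\E\,C_\alpha^i\ \ge\ (1-\eta)^2\,V\,\frac nN\ \ge\ (V-\epsilon)\,\frac nN .
\]
This completes the proof of Lemma~\ref{lem:red}.\qed

\end{document}
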